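# Canonical curves in adjoint varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maps from a curve to the adjoint variety of a simple Lie algebra that are given by holomorphic differentials. We prove a vanishing theorem of Petri type, valid for every simple Lie algebra, on a general curve of genus at most 17. We then calculate the virtual relative canonical class of the space of such maps. In Deligne's exceptional series, the part pulled back from $\overline{\mathcal M}_g$ has slope $6+6/h$, where $h$ is the dual Coxeter number.

## 1. Introduction

Farkas, Jensen and Payne [FJP] proved that $\overline{\mathcal M}_{22}$ and $\overline{\mathcal M}_{23}$ are of general type by constructing effective divisors of slope less than $13/2$. Using rank two bundles, Farkas [F] has since reached genus 19 and 20, with a virtual calculation in genus 21. Farkas and Verra [FV] proved that $\overline{\mathcal M}_{16}$ is uniruled. These papers leave genus 17 and 18 untouched.

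**This paper does not determine a new Kodaira dimension or a new bound on the effective slope.** It studies a class of loci in which the slope $13/2$ appears naturally. We prove a non-dominance theorem and a virtual class formula for them. We do not prove that they contain new divisors.

We work over $\mathbb C$, with $g\ge2$. Let $\mathfrak g$ be a simple Lie algebra with adjoint group $G$, and let $\mathbf O\subset\mathfrak g$ be its minimal nonzero nilpotent orbit. The *adjoint variety* is $X=\mathbf P(\mathbf O)$.

A *minimal differential* on a curve $C$ is an element $\Phi\in\mathfrak g\otimes H^0(C,\omega_C)$ that is locally $u(z)\,dz$ with $u(z)\in\mathbf O\cup\{0\}$. If it vanishes nowhere, it defines a map $f\colon C\to X$ with $f^*\mathcal O(1)=\omega_C$. We write $\mathfrak a_\Phi\subseteq\mathfrak g$ for the span of its values, and $(\ ,\ )$ for the invariant form on $\mathfrak g$.

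**Theorem 1.1.** *Fix $\mathfrak g$, and let $C$ be a general curve of genus $g$. Every minimal differential $\Phi$ on $C$ has the following properties.*

1. *If $g\le17$, then $(\mathfrak a_\Phi,\mathfrak a_\Phi)=0$.*
2. *If $g\le18$ or $g=20$, then $(\mathfrak a_\Phi,[\mathfrak a_\Phi,\mathfrak a_\Phi])=0$.*
3. *If $g\le8$ or $g=10$, then $[\mathfrak a_\Phi,\mathfrak a_\Phi]=0$.*

### 1.1. Petri relations

A Petri relation $\sum s_it_i=0$, with $s_i\in H^0(L)$ and $t_i\in H^0(\omega_C\otimes L^{-1})$, gives a minimal differential $(s_it_j)$ for $\mathfrak{sl}_n$. In this case part (1) is the Gieseker–Petri theorem [Gi] in genus at most 17.

Relations in the kernel of the symmetric Petri map of a rank two bundle with canonical determinant similarly give minimal differentials for $\mathfrak{so}_k$. These relations are studied in [T, F]. Mukai's genus 10 curves on $K3$ surfaces [M] give examples for $G_2$.

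Theorem 1.1 treats all Lie types at once. Its proof extends the argument of Arbarello and Cornalba [AC] that the Gaussian of a Petri relation is conormal to the locus where the relation persists. The additional observation is that the square of this Gaussian is the second Gaussian of a quadric containing the canonical curve. We can then apply the theorem of Calabri, Ciliberto and Miranda [CCM].

### 1.2. Virtual slopes

Let $\pi\colon\mathcal C\to B$ be a family of stable curves, and let $f\colon\mathcal C\to X$ satisfy
$$f^*\mathcal O(1)=\omega_\pi\otimes\pi^*H$$
for a line bundle $H$ on $B$. In §4 we define the virtual relative canonical class $\mathcal K$ of the space of such maps modulo $G$. At the regular points described in Proposition 3.3, this space is an immersed divisor in the moduli stack, and $\mathcal K$ is the class of its normal bundle. We write $\delta$ for the total boundary class.

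**Theorem 1.2.** *Let $\mathfrak g$ be of type $A_2,G_2,D_4,F_4,E_6,E_7$ or $E_8$, with dual Coxeter number $h$. Then*
$$\mathcal K=2(h+1)\lambda-\tfrac h3\,\delta+wH,\qquad w=\bigl(\tfrac h3+1\bigr)(g-1)-\dim\mathfrak g.$$

These algebras belong to Deligne's series [D]. The values are as follows.

| $\mathfrak g$ | $h$ | $\mathcal K-wH$ | slope | $w$ |
|---|---|---|---|---|
| $A_2$ | 3 | $8\lambda-\delta$ | $8$ | $2(g-5)$ |
| $G_2$ | 4 | $10\lambda-\frac43\delta$ | $15/2$ | $\frac73(g-7)$ |
| $D_4$ | 6 | $14\lambda-2\delta$ | $7$ | $3g-31$ |
| $F_4$ | 9 | $20\lambda-3\delta$ | $20/3$ | $4(g-14)$ |
| $E_6$ | 12 | $26\lambda-4\delta$ | $13/2$ | $5g-83$ |
| $E_7$ | 18 | $38\lambda-6\delta$ | $19/3$ | $7(g-20)$ |
| $E_8$ | 30 | $62\lambda-10\delta$ | $31/5$ | $11g-259$ |

When $w=0$, the class $\mathcal K$ is pulled back from the moduli stack. The first two rows then give the slopes of the Brill–Noether divisors in genus 5 and 7. For $E_6$, the pulled-back part is twice the canonical class $13\lambda-2\delta$ of the stack.

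The table suggests looking for a divisor of slope $19/3$ in genus 20, and studying the $E_6$ locus in genus 17 and 18. These are suggestions and are not proved here.

The numbers $2(h+1)$ are the negatives of the central charges that Beem et al. [B] attach to Deligne's series. The study of twisted maps to symplectic cones is related to work of Gaiotto [Ga].

## 2. Preliminaries

### 2.1. Gaussian maps

Write differentials locally as $f_i\,dz$, and let $I_2(C)$ be the kernel of $\operatorname{Sym}^2H^0(\omega_C)\to H^0(\omega_C^2)$. The first two Gaussian maps are
$$\mu_1\colon\textstyle\bigwedge^2H^0(\omega_C)\to H^0(\omega_C^3),\qquad \sum a_{ij}f_i\otimes f_j\mapsto\sum a_{ij}f_if_j'\,dz^3,$$
$$\mu_2\colon I_2(C)\to H^0(\omega_C^4),\qquad \textstyle\sum a_{ij}f_i\otimes f_j\mapsto\sum a_{ij}f_i'f_j'\,dz^4.$$

We use two published results.

**Theorem 2.1.** *Let $C$ be a general curve of genus $g$.*

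1. *The map $\mu_1$ is injective for $g\le8$ and for $g=10$* [CHM, CM].
2. *The map $\mu_2$ is injective for $g\le17$* [CCM].

**Lemma 2.2.** *Let $C$ be general, with $g\le18$ or $g=20$. Suppose that every contraction of $\tau\in\bigwedge^3H^0(\omega_C)$ with a linear functional lies in $\ker\mu_1$. Then $\tau=0$.*

*Proof.* Write $g=g_1+g_2$ with $g_i\in\{1,\dots,8,10\}$. Let $C_0=C_1\cup C_2$ be a union of general curves of these genera, meeting at one point. Then $H^0(\omega_{C_0})=V_1\oplus V_2$, where $V_i=H^0(\omega_{C_i})$.

Suppose the lemma fails. The conditions on $\tau$ are linear, so a nonzero solution exists on the generic fiber of a general one-parameter smoothing of $C_0$. After multiplying by a power of the parameter, it specializes to a nonzero element $\tau_0\in\bigwedge^3(V_1\oplus V_2)$.

The formula for $\mu_1$ makes sense wherever the family is smooth. Hence the projection to $\bigwedge^2V_i$ of every contraction of $\tau_0$ lies in the kernel of $\mu_1$ for $C_i$. This kernel is zero by Theorem 2.1(1).

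It follows that $\tau_0$ vanishes on any three functionals of which two belong to the same $V_i^\vee$. Choose a basis of $V_1^\vee\oplus V_2^\vee$ adapted to the decomposition. Every triple of basis elements has this property, so $\tau_0=0$, a contradiction. ∎

### 2.2. The minimal orbit

Normalize the invariant form so that long roots have squared length 2. Each $e\in\mathbf O$ is a long root vector and belongs to an $\mathfrak{sl}_2$-triple $(e,t,e_-)$. The eigenspaces of $\operatorname{ad}t$ give a grading
$$\mathfrak g=\bigoplus_{j=-2}^2\mathfrak g_j,\qquad \mathfrak g_2=\mathbb Ce,\qquad \dim\mathfrak g_1=2h-4.$$
The representation theory of $\mathfrak{sl}_2$ shows that, for all $a\in\mathfrak g$,
$$T_e\mathbf O=[\mathfrak g,e]=\mathbb Ct\oplus\mathfrak g_1\oplus\mathfrak g_2,\qquad [e,[e,a]]=-2(e,a)e.\tag{1}$$

Define a one-form $\theta$ on $\mathbf O$ by $\theta_e([a,e])=(a,e)$. It is well defined by (1). It has weight one under scaling and vanishes on the Euler field, since $(t,e)=0$. Thus it is a section of $\Omega_X(1)$, namely the usual contact form.

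**Lemma 2.3.** *For $v\in T_e\mathbf O$, we have $[e,v]=2\theta(v)e$ and $(v,v)=2\theta(v)^2$.*

*Proof.* Write $v=[a,e]$. The first identity follows from (1). Invariance of the form then gives $(v,v)=(a,[e,v])=2\theta(v)^2$. ∎

## 3. The Gaussian of a minimal differential

**Definition 3.1.** The *Gaussian* of $\Phi=u\,dz$ is $\gamma(\Phi)=\theta_u(u')\,dz^2$.

If $u=su_0$ for a function $s$, then $u^*\theta=s\,u_0^*\theta$. Hence the definition is independent of the coordinate, and it extends holomorphically across the zeros of $\Phi$. So $\gamma(\Phi)\in H^0(\omega_C^2)$. We set $\gamma(0)=0$. Lemma 2.3 gives
$$[u,u']\,dz^3=2\gamma(\Phi)\,\Phi,\qquad (u',u')\,dz^4=2\gamma(\Phi)^2.\tag{2}$$

### 3.1. Conormality

**Proposition 3.2.** *Let $\pi\colon\mathcal C\to B$ be a family of smooth curves with a family $\Phi$ of minimal differentials. Fix $b\in B$ with $\Phi_b\ne0$. Assume either that $B$ is smooth or that $\Phi$ vanishes nowhere. Then $\gamma(\Phi_b)$ annihilates the image of the Kodaira–Spencer map at $b$.*

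*Proof.* Pulling back $\theta$ gives a section of $\Omega_{\mathcal C}\otimes\omega_\pi$ away from the zeros of $\Phi$.

If $B$ is smooth, this section extends over $\mathcal C$. Indeed, near a general point of a divisorial component of the zero locus we can write $\Phi=s\Phi_0$ with $\Phi_0$ nowhere zero, and the section equals $s\,\Phi_0^*\theta$ there. Hartogs' theorem handles the remaining locus.

Now restrict to the fiber $C$ over $b$. We obtain a lift of $\gamma(\Phi_b)$ in the sequence
$$0\to T_b^\vee B\otimes\omega_C\to\Omega_{\mathcal C}|_C\otimes\omega_C\to\omega_C^2\to0.$$
So the connecting map $H^0(\omega_C^2)\to T_b^\vee B$ kills $\gamma(\Phi_b)$. This map is dual to the Kodaira–Spencer map. ∎

*Proof of Theorem 1.1.* Work over a finite étale cover $M$ of the moduli stack of smooth curves that is a scheme. The minimal differentials form a closed subset $Z$ of the total space of $\mathfrak g\otimes\pi_*\omega_\pi$. A general curve avoids the images of the finitely many components of $Z$ that do not dominate $M$.

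Consider a dominating component. By generic smoothness, it has a dense open subset that is smooth over $M$. The Kodaira–Spencer map is surjective there, so Proposition 3.2 gives $\gamma(\Phi)=0$. By (2),
$$[u,u']=0,\qquad (u',u')=0.\tag{3}$$
These conditions are closed. They therefore hold for every minimal differential on a general curve.

For part (1), consider the symmetric tensor
$$Q=(u(x),u(y))\,dx\,dy\in\operatorname{Sym}^2H^0(\omega_C).$$
It lies in $I_2(C)$ because $(u,u)=0$. By (3), we have $\mu_2(Q)=(u',u')\,dz^4=0$. Theorem 2.1(2) gives $Q=0$, which is the assertion.

Next, for $a\in\mathfrak g$, consider the alternating tensor
$$\beta_a=(a,[u(y),u(z)])\,dy\,dz\in\textstyle\bigwedge^2H^0(\omega_C).$$
By (3), it lies in $\ker\mu_1$. In the genera of part (3), Theorem 2.1(1) gives $\beta_a=0$ for every $a$. This proves part (3).

Finally, the tensor
$$\tau=(u(x),[u(y),u(z)])\,dx\,dy\,dz$$
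is alternating, and each of its contractions has the form $\beta_a$. Lemma 2.2 gives $\tau=0$, which proves part (2). ∎

We can now justify the statement about $\mathfrak{sl}_n$ in §1.1. Put $\rho(x,y)=\sum s_i(x)t_i(y)$. Then $Q(x,y)=\rho(x,y)\rho(y,x)$. Since $C\times C$ is irreducible, $Q=0$ forces $\rho=0$.

### 3.2. Regular points

Suppose $\Phi$ vanishes nowhere. The tangent spaces of $\mathbf O$ along $\Phi$, twisted by $\omega_C$, form a subbundle $\mathcal T\subseteq\mathfrak g\otimes\omega_C$. This bundle controls the deformations of $\Phi$.

The Kirillov–Kostant form gives an isomorphism $\mathcal T\cong\mathcal T^\vee\otimes\omega_C$. Under Serre duality, the natural map
$$r\colon H^1(\mathcal T)\to\mathfrak g\otimes H^1(\omega_C)=\mathfrak g$$
is dual, up to sign, to the infinitesimal action $\mathfrak g\to H^0(\mathcal T)$.

We call $(C,\Phi)$ *regular* if $\gamma(\Phi)\ne0$ and the infinitesimal action of $G\times\mathbb C^*$ gives an isomorphism $\mathfrak g\oplus\mathbb C\cong H^0(\mathcal T)$.

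**Proposition 3.3.** *At a regular pair, the stack of minimal differentials modulo $G\times\mathbb C^*$ is smooth of dimension $3g-4$. Its map to the moduli stack of curves is an immersion there, with conormal line spanned by $\gamma(\Phi)$.*

*Proof.* Sections of $\mathfrak g\otimes\omega$ extend along every infinitesimal deformation of the curve. Hence the obstructions to extending $\Phi$ lie in $\ker r$. By regularity and duality, this space has dimension one.

Modulo $G\times\mathbb C^*$, the differential $\Phi$ has no first-order deformations on the fixed curve, and it has no infinitesimal automorphisms. Its deformation space is therefore cut out by a single equation in the deformation space of $C$.

By Proposition 3.2, the tangent space of this locus is annihilated by $\gamma(\Phi)\ne0$. So the equation has nonzero differential, and this differential is proportional to $\gamma(\Phi)$. ∎

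## 4. The virtual canonical class

Let $f\colon\mathcal C\to X$ be as in §1.2. Put $L=f^*\mathcal O(1)$ and $\ell=c_1(L)$, and define $\mathcal T\subseteq\mathfrak g\otimes L$ as above. We calculate in rational cohomology.

The virtual relative tangent class is
$$R\pi_*\mathcal T-\mathcal O_B-\mathfrak g\otimes\mathcal O_B+\mathfrak g\otimes H.$$
The two negative terms account for scaling and conjugation. The last term removes the obstructions detected by $r$. We define $\mathcal K$ to be the negative of its first Chern class:
$$\mathcal K=-c_1(R\pi_*\mathcal T)-(\dim\mathfrak g)H.\tag{4}$$
Along regular pairs, this is the class of the obstruction line bundle. By Proposition 3.3, that line bundle is the normal bundle.

**Lemma 4.1.** *For the Lie algebras of Theorem 1.2,*
$$\operatorname{rk}\mathcal T=2h-2,\qquad c_1(\mathcal T)=(h-1)\ell,\qquad \operatorname{ch}_2(\mathcal T)=\tfrac{h-3}6\,\ell^2.$$

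*Proof.* Choose a Cartan subalgebra containing $t$, and let $\mathfrak t_0$ be the orthogonal complement of $t$ in it. By the splitting principle, we may write the vector of Chern roots as $x-\ell t/2$, with $x$ valued in $\mathfrak t_0$.

The underlying $G$-bundle is trivial, so this vector has squared length zero. Hence $(x,x)=-\ell^2/2$.

By (1), the Chern roots of $\mathcal T$ are
$$0,\qquad \ell,\qquad \ell/2+\alpha(x),$$
where $\alpha$ runs over the $2h-4$ roots of $\mathfrak g_1$. The restrictions of these roots to $\mathfrak t_0$ occur in opposite pairs. This gives the rank and the first Chern class.

The symmetries of the root system that fix $t$ act irreducibly on $\mathfrak t_0$; for $D_4$ this uses triality. Therefore $\sum_\alpha\alpha(x)^2=I\cdot(x,x)$ for a constant $I$. Taking traces gives
$$(\operatorname{rk}\mathfrak g-1)\,I=\sum_\alpha\bigl(|\alpha|^2-\tfrac12\bigr).$$
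We evaluate this in each case.

- For $A_2,D_4,E_6,E_7,E_8$, all roots are long, and $I=3,4,6,8,12$ respectively.
- For $F_4$, there are eight roots of squared length $2$ and six of squared length $1$, so $I=5$.
- For $G_2$, there are two roots of squared length $2$ and two of squared length $2/3$, so $I=10/3$.

In every case $I=h/3+2$. Consequently
$$\operatorname{ch}_2(\mathcal T)=\frac{\ell^2}2+(2h-4)\frac{\ell^2}8-\frac I4\ell^2=\frac{h-3}6\,\ell^2.\qquad∎$$

*Proof of Theorem 1.2.* Write $K=c_1(\omega_\pi)$ and $\kappa=\pi_*K^2=12\lambda-\delta$. Since $\ell=K+\pi^*H$, we have
$$\pi_*\ell^2=\kappa+4(g-1)H,\qquad \pi_*(\ell K)=\kappa+2(g-1)H.$$
Grothendieck–Riemann–Roch and Lemma 4.1 give
$$\begin{aligned}
c_1(R\pi_*\mathcal T)&=\tfrac{h-3}6\,\pi_*\ell^2-\tfrac{h-1}2\,\pi_*(\ell K)+(2h-2)\lambda\\
&=-\tfrac h3\,\kappa+(2h-2)\lambda-\bigl(\tfrac h3+1\bigr)(g-1)H.
\end{aligned}$$
Substituting into (4) yields the formula. ∎
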